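\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Dqc}{\mathsf{D}_{\mathrm{QCoh}}}
\newcommand{\Dcoh}{\mathsf{D}_{\mathrm{Coh}}}
\newcommand{\LD}{\mathsf{L}}
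\newcommand{\RD}{\mathsf{R}}
\newcommand{\Mod}{\mathbf{Mod}}
\newcommand{\QCoh}{\mathbf{QCoh}}
\newcommand{\SExt}{\mathcal{E}xt}
\newcommand{\SHom}{\mathcal{H}om}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\coker}{coker}

\title{Products and base change for algebraic stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Hall's theorem on cohomology and base change for
algebraic stacks, with no restriction on the stabilizers or on the locally
noetherian base. The point is that the relevant Ext-functors preserve
products, and that this can be checked by dimension shifting. The proof
uses no duality theorem, no compact generation, and no theory of coherent
functors.
\end{abstract}
\maketitle

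\section*{Introduction}
The purpose of this note is to give a short proof of the following theorem
of J.~Hall \cite[Thm.~A]{Hall}.

\begin{mainthm}\label{thm:A}
Let $f\colon X\to S$ be a morphism, locally of finite type, between locally
noetherian algebraic stacks. Let $\cM\in\Dcoh^-(X)$, and let $\cN$ be a
coherent sheaf on $X$ that is flat over $S$ and has proper support over
$S$. For $q\in\Z$ and $g\colon T\to S$ with $T$ locally noetherian, write
$f_T\colon X_T\to T$ and $g_X\colon X_T\to X$ for the projections, and
\[
b^q(T)\colon g^*\SExt^q(f;\cM,\cN)\to\SExt^q(f_T;\LD g_X^*\cM,g_X^*\cN)
\]
for the base change morphism. Suppose that $b^q(s)$ is surjective at a
point $s\in|S|$.
\begin{enumerate}
\item The point $s$ has an open neighbourhood $U\subseteq S$ such that
$b^q(T)$ is an isomorphism whenever $g$ factors through $U$.
\item The map $b^{q-1}(s)$ is surjective if and only if the coherent sheaf
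$\SExt^q(f;\cM,\cN)$ is free at $s$.
\end{enumerate}
\end{mainthm}

Here $\SExt^q(f;\cM,\cN)=\cH^q(\RD f_*\RD\SHom(\cM,\cN))$. Part (2) has the
classical indexing \cite[III.12.11]{Hartshorne}. The arXiv version of
\cite{Hall} prints $q+1$ in both conditions. One implication of that
statement follows from (2), and the other is false; see
Remark~\ref{rem:index}.

A proper stack may have infinite cohomological dimension, so there need not
be a finite complex of vector bundles that computes cohomology after every
base change. Nakayama's Lemma still handles the local ring at $s$. What is
difficult is to pass from the local ring to a neighbourhood. We do this by
means of the next result.

\begin{mainthm}\label{thm:B}
Let $A$ be a ring and $X$ an algebraic stack locally of finite presentation
over $A$. Let $\cN\in\QCoh(X)$ be finitely presented, flat over $A$, and
properly supported over $A$. For all $\cM\in\Dqc(X)$ and $q\in\Z$, the
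functor
\[
E^q_{\cM,\cN}\colon\Mod(A)\to\Mod(A),\qquad
I\mapsto\Ext^q_{\cO_X}(\cM,\cN\otimes_AI),
\]
preserves products.
\end{mainthm}

Theorem~\ref{thm:B} is used as follows. If base change failed on every
neighbourhood of $s$, then the product of the modules that witness these
failures would witness a failure at $s$ itself.

The proof of Theorem~\ref{thm:B} is short because the theorem asserts that
a given natural map is bijective. No representing object has to be
constructed or descended, and we may shift dimensions in both variables.
In this way we arrive at the fact that tensoring with a finitely presented
module preserves products.

Although it plays no part in the proof of Theorem~\ref{thm:A}, we also
recover \cite[Thms.~C and D]{Hall}. The second of these is local on the
base, so we state it over a ring.

\begin{maincor}\label{cor:C}
Keep the hypotheses of Theorem~\ref{thm:B}.
\begin{enumerate}
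\item The functor $E^q_{\cM,\cN}$ is coherent in the sense of
\cite{Auslander}: it is the cokernel of $\Hom_A(K',-)\to\Hom_A(K,-)$ for
some homomorphism $K\to K'$.
\item If $\cM\in\QCoh(X)$, then the functor
$T\mapsto\Hom_{\cO_{X_T}}(\cM_T,\cN_T)$ on $A$-schemes is represented by
$\Spec\Sym_AK$ for an $A$-module $K$. If $\cM$ is finitely presented, then
so is $K$.
\end{enumerate}
\end{maincor}

\subsection*{Relation with other work}
The only earlier proof of Theorem~\ref{thm:A} in full generality that we
know is Hall's. It has three stages. Over a base with a dualizing complex,
biduality and homotopy limits produce a corepresenting complex
\cite[\S2]{Hall}. Auslander's theory and two interlocking inductions then
carry coherence to an arbitrary base \cite[\S\S3--4]{Hall}. Finally,
vanishing loci of finitely generated functors are combined with results of
A.~Ogus and G.~Bergman \cite[\S6]{Hall}. Here these stages are replaced by
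Proposition~\ref{prop:algebra}, the induction in \S\ref{sec:products}, and
Proposition~\ref{prop:exchange}. The facts about stacks that we quote are
listed in \S\ref{sec:ext}, and Hall's proof needs them too. We neither use
nor reprove his formula for the corepresenting complex or his non-flat
result \cite[Thms.~B and E]{Hall}.

Several ideas are borrowed. The study of the functors $E^q_{\cM,\cN}$, and
the idea of letting $\cM$ range over all of $\Dqc(X)$ so that a model over
$\Z$ can be used, are Hall's. Theorem~\ref{thm:B} follows from his
coherence theorem, so what we contribute is its direct proof and its use in
place of coherence. For the relation between coherence and products, see
H.~Krause \cite{Krause} and \cite[Ex.~3.8]{Hall}. The local parts of
Proposition~\ref{prop:exchange} are due to A.~Grothendieck
\cite[III.7]{EGA} and to Ogus and Bergman \cite{OB}; we include their
proofs. S.~Brochard \cite[App.~A]{Brochard} observed that finite global
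dimension of the base compensates for infinite cohomological dimension of
the stack, and Step~1 of Proposition~\ref{prop:algebra} rests on the same
observation. The functor $\RD\Hom_R(A,-)$ in that step comes from duality
theory, but we use only elementary properties of $\Ext_R^j(A,-)$.

Hall and D.~Rydh \cite[Thm.~D]{HR} deduce coherence quickly from their
compact generation theorem, for proper stacks with finite diagonal.
D.~Halpern-Leistner and A.~Preygel \cite{HLP} study, for derived stacks,
when pullback has a left adjoint and how this behaves under base change.
That property is a close relative of Theorem~\ref{thm:B} for $\cN=\cO_X$.
Finiteness properties are also transported from a noetherian model in
recent work of Hall and O.~Li \cite{HallLi}, by derived methods.

\subsection*{Assumptions, conventions, and notations}
As in \cite{Hall}, the diagonal of every algebraic stack is quasicompact
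and quasiseparated. We write $\Mod(X)$ for the category of all
$\cO_X$-modules on the lisse-\'etale site and $\D(X)$ for its derived
category. The subscripts $\mathrm{QCoh}$ and $\mathrm{Coh}$ are conditions
on cohomology sheaves. The support of a finitely presented sheaf is the
closed substack defined by its zeroth Fitting ideal. For
$f\colon X\to\Spec A$ and an $A$-module $I$, we abbreviate
$\cN\otimes_{\cO_X}f^*\widetilde I$ to $\cN\otimes_AI$. For $s\in|S|$, the
map $b^q(s)$ is $b^q(\Spec k)$ for a field-valued point representing $s$.
We will see that its surjectivity does not depend on the representative.

\tableofcontents

\section{Ext-functors on algebraic stacks}\label{sec:ext}
We use the following four standard facts.
\begin{enumerate}
\item[(S1)] \emph{Pullback} (\cite{Olsson07}, \cite[\S1]{HR}). A morphism
$h\colon Y\to X$ induces $\LD h^*\colon\Dqc(X)\to\Dqc(Y)$. This functor
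preserves $\Dqc^{\le0}$, satisfies $\cH^0(\LD h^*\cF)=h^*\cF$ for
$\cF\in\QCoh(X)$, and preserves $\Dcoh^-$ if $X$ and $Y$ are locally
noetherian. If $h$ is affine and $\cG\in\QCoh(Y)$, then $h^*h_*\cG\to\cG$
is surjective and
$\Ext^q_{\cO_Y}(\LD h^*\cM,\cG)\cong\Ext^q_{\cO_X}(\cM,h_*\cG)$ for
$\cM\in\Dqc(X)$.
\item[(S2)] \emph{Colimits} (\cite[15.4]{LMB}, \cite[\S1]{HR}). On a
noetherian algebraic stack, each quasicoherent sheaf is the union of its
coherent subsheaves, and cohomology commutes with filtered colimits of
quasicoherent sheaves.
\item[(S3)] \emph{Finiteness} (\cite{Faltings}, \cite{Olsson05}). If $X$ is
proper over a noetherian ring $A$ and $\cF$ is coherent, then each
$H^i(X,\cF)$ is a finitely generated $A$-module.
\item[(S4)] \emph{Models} (\cite[App.~B]{Rydh}, with
\cite[IV.8.5.2, IV.11.2.6]{EGA} on a smooth presentation). Let $X$ be
proper and of finite presentation over a ring $A$, and let $\cN$ be
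finitely presented and $A$-flat. Then $(X,\cN)$ is the base change of a
pair $(X_0,\cN_0)$ over a finitely generated subring $A_0\subseteq A$,
where $X_0$ is proper over $A_0$ and $\cN_0$ is coherent and $A_0$-flat.
\end{enumerate}

Let $A$, $X$, $\cM$, $\cN$ be as in Theorem~\ref{thm:B}. The functor
$\cN\otimes_A-$ is exact, so it extends termwise to a triangulated functor
$\D^b(A)\to\D(X)$. Thus $E^q_{\cM,\cN}$ is defined on $\D^b(A)$, and
triangles give long exact sequences.

Fact (S1) has two consequences. First, let $B$ be an $A$-algebra and
$h\colon X_B\to X$ the projection. For a $B$-module $I$ we have
$h_*(h^*\cN\otimes_BI)=\cN\otimes_AI$, and so
\begin{equation}\label{eq:restrict}
E^q_{\LD h^*\cM,\,h^*\cN}(I)\cong E^q_{\cM,\cN}(I),
\end{equation}
naturally in $I$. Second, let $i\colon Z\to X$ be the support of $\cN$.
Then $Z$ is proper and of finite presentation over $A$, and
$\cN=i_*i^*\cN$. Hence $i^*\cN$ is $A$-flat and
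\begin{equation}\label{eq:support}
E^q_{\cM,\cN}\cong E^q_{\LD i^*\cM,\,i^*\cN}.
\end{equation}

Now let $A$ be noetherian. Call a functor $F\colon\Mod(A)\to\Mod(A)$
\emph{finite} if it is $A$-linear, preserves filtered colimits, and takes
finitely generated modules to finitely generated modules. Finite functors
are closed under kernels, cokernels and extensions. So if a spectral
sequence of functors has finite terms, only finitely many of them nonzero
in each total degree, then its abutment is finite. If $F$ is finite and $P$
is a flat module, then the natural map
\begin{equation}\label{eq:flat}
F(I)\otimes_AP\to F(I\otimes_AP)
\end{equation}
is bijective. This is clear when $P$ is free of finite rank, and every flat
module is a filtered colimit of such modules by Lazard's Theorem.

\begin{lem}\label{lem:finite}
In the situation of Theorem~\ref{thm:B}, suppose that $A$ is noetherian and
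$\cM\in\Dcoh^-(X)$. Then each $E^q_{\cM,\cN}$ is finite.
\end{lem}
\begin{proof}
By \eqref{eq:support} we may assume that $X$ is proper. On an affine smooth
chart, $\cM$ is represented by a bounded above complex of free modules of
finite rank. Hence the sheaf $\SExt^j(\cM,\cN\otimes_AI)$ is quasicoherent,
commutes with filtered colimits in $I$, and is coherent when $I$ is
finitely generated. It vanishes for $j$ below a bound depending only on
$\cM$. By (S2) and (S3), the terms of the spectral sequence
\[
H^i\bigl(X,\SExt^j(\cM,\cN\otimes_AI)\bigr)\Rightarrow
E^{i+j}_{\cM,\cN}(I)
\]
are finite functors of $I$, and the lemma follows.
\end{proof}

\section{Preservation of products: finitely generated rings}
\label{sec:algebra}
This section is pure algebra. For a functor $F$ and a family of modules
$I_\bullet=(I_\lambda)_{\lambda\in\Lambda}$, we denote the natural map by
\[
\theta_F(I_\bullet)\colon
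F\Bigl(\prod_\lambda I_\lambda\Bigr)\to\prod_\lambda F(I_\lambda).
\]
Products of modules are exact. So if $(F^q)$ is a $\delta$-functor, then a
family of short exact sequences gives two long exact sequences, and the
maps $\theta_{F^q}$ form a morphism between them.

\begin{prop}\label{prop:algebra}
Let $A$ be a finitely generated $\Z$-algebra and
$F\colon\D^b(A)\to\Mod(A)$ an $A$-linear cohomological functor. Put
$F^q=F(-[q])$. Suppose that the restriction of $F^q$ to $\Mod(A)$ is finite
for all $q$ and zero for $q<0$. Then each of these restrictions preserves
products.
\end{prop}
\begin{proof}
Choose a surjection $R=\Z[x_1,\dots,x_n]\to A$. The ring $R$ has global
dimension $n+1$, so we may define a $\delta$-functor on $\Mod(R)$ by
\[
G^q(L)=F^q\bigl(\RD\Hom_R(A,L)\bigr).
\]
The functors $\Ext^j_R(A,-)$ are finite, and they vanish unless
$0\le j\le n+1$. The spectral sequence
$F^i(\Ext^j_R(A,L))\Rightarrow G^{i+j}(L)$ therefore shows that each $G^q$
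is a finite functor on $\Mod(R)$.

\emph{Step 1: each $G^q$ preserves products.} We show by induction on $e$
that $\theta_{G^q}(L_\bullet)$ is bijective for all $q$ if every
$L_\lambda$ has flat dimension at most $e$. The case $e=n+1$ covers all
families. If $e=0$, then $\prod L_\lambda$ is flat because $R$ is
noetherian. By \eqref{eq:flat}, the map in question is
\[
G^q(R)\otimes_R\prod L_\lambda\to\prod\bigl(G^q(R)\otimes_RL_\lambda\bigr),
\]
and this is bijective because $G^q(R)$ is finitely presented. If $e>0$,
choose exact sequences $0\to L'_\lambda\to P_\lambda\to L_\lambda\to0$ with
$P_\lambda$ free. The inductive hypothesis applies to $L'_\bullet$ and
$P_\bullet$, and the 5-Lemma gives the claim for $L_\bullet$.

\emph{Step 2: each $F^q$ preserves products.} Let $I_\bullet$ be a family
of $A$-modules. Embed $I_\lambda$ in an injective $R$-module $L_\lambda$.
The image lies in the submodule $J_\lambda=\Hom_R(A,L_\lambda)$, so we have
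exact sequences of $A$-modules
\[
0\to I_\lambda\to J_\lambda\to I'_\lambda\to0.
\]
On injective $R$-modules, $G^q$ is naturally isomorphic to
$F^q(\Hom_R(A,-))$. Also $\prod L_\lambda$ is injective, and
$\Hom_R(A,\prod L_\lambda)=\prod J_\lambda$. By Step~1,
$\theta_{F^q}(J_\bullet)$ is therefore bijective for every $q$.

We now use induction on $q$, the case $q<0$ being trivial. In the morphism
of long exact sequences, consider the five consecutive maps
\[
\theta_{F^{q-1}}(J_\bullet),\quad\theta_{F^{q-1}}(I'_\bullet),\quad
\theta_{F^q}(I_\bullet),\quad\theta_{F^q}(J_\bullet),\quad
\theta_{F^q}(I'_\bullet).
\]
The first, second and fourth are bijective, so the third is injective. As
$I_\bullet$ was an arbitrary family, the fifth is injective too. The
5-Lemma now shows that the third is bijective.
\end{proof}

\section{Preservation of products: general case}\label{sec:products}
We now pass from a finitely generated ring to an arbitrary one. Only $X$
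and $\cN$ are descended; the complex $\cM$ is not.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By \eqref{eq:support} we may assume that $X$ is proper and of finite
presentation over $A$. Choose $A_0$, $X_0$, $\cN_0$ as in (S4). The
projection $h\colon X\to X_0$ is affine.

Fix a family of $A$-modules $I_\bullet$, and form a triangle
\[
\cN\otimes_A\prod I_\lambda\longrightarrow
\prod(\cN\otimes_AI_\lambda)\longrightarrow\cC
\]
in $\D(X)$. The middle term is the product in $\D(X)$. It is computed by
the termwise product of injective resolutions, so $\cC\in\D^{\ge-1}(X)$. We
do not need $\cC$ to have quasicoherent cohomology. Put
\[
\Phi^q(\cM)=\Hom_{\D(X)}(\cM,\cC[q]).
\]
By the long exact sequence, the maps
$E^q_{\cM,\cN}(\prod I_\lambda)\to\prod E^q_{\cM,\cN}(I_\lambda)$ are
bijective for all $q$ if and only if $\Phi^q(\cM)=0$ for all $q$. We must
prove this vanishing for all $\cM\in\Dqc(X)$.

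Let $\cF$ be a coherent sheaf on $X_0$. By Lemma~\ref{lem:finite} and
Proposition~\ref{prop:algebra}, the functors $E^q_{\cF,\cN_0}$ preserve
products. So does restriction of scalars from $A$ to $A_0$. Thus
\eqref{eq:restrict} gives
\begin{equation}\label{eq:generators}
\Phi^q(\LD h^*\cF)=0\quad\text{for all }q.
\end{equation}

We claim that $\Phi^q$ vanishes on $\Dqc^{\le0}(X)$ for every $q$. This
holds for $q\le-2$, because $\cC\in\D^{\ge-1}(X)$. Assume that it holds in
all degrees less than $q$, and let $\cM\in\Dqc^{\le0}(X)$. Truncation gives
a triangle $\cM'[1]\to\cM\to\cH^0(\cM)$ with $\cM'\in\Dqc^{\le0}(X)$, and
hence an exact sequence
\[
0=\Phi^{q-2}(\cM')\to\Phi^q(\cH^0(\cM))\to\Phi^q(\cM)\to
\Phi^{q-1}(\cM')=0.
\]
So $\Phi^q(\cM)\cong\Phi^q(\cH^0(\cM))$ for every such $\cM$. Applying this
to $\LD h^*\cF$ and using \eqref{eq:generators}, we find that
$\Phi^q(h^*\cF)=0$ for every coherent sheaf $\cF$ on $X_0$.

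Let $\cF_\alpha$ run over the coherent subsheaves of $h_*\cH^0(\cM)$. By
(S1) and (S2), there is an exact sequence of quasicoherent sheaves
\[
0\to\cK\to\bigoplus_\alpha h^*\cF_\alpha\to\cH^0(\cM)\to0.
\]
It gives an exact sequence
\[
0=\Phi^{q-1}(\cK)\to\Phi^q(\cH^0(\cM))\to
\prod_\alpha\Phi^q(h^*\cF_\alpha)=0,
\]
which proves the claim.

By shifting, every $\Phi^q$ vanishes on $\Dqc^-(X)$. This is all that
Theorem~\ref{thm:A} requires. An arbitrary $\cM\in\Dqc(X)$ is the cone of
an endomorphism of $\bigoplus_{m\ge0}\tau^{\le m}\cM$, and $\Phi^q$ takes
sums to products. So $\Phi^q(\cM)=0$ for all $q$ in this case as well.
\end{proof}

\section{Applications}
The two subsections below are independent of each other.

\subsection{Coherence and Hom-spaces}
Part (1) of Corollary~\ref{cor:C} follows from Theorem~\ref{thm:B} by a
standard solution set argument (cf.\ \cite{Krause}). Part (2) is deduced as
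in \cite[\S6.1]{Hall}.

\begin{proof}[Proof of Corollary~\ref{cor:C}]
(1) A functor is \emph{accessible} if it preserves $\kappa$-filtered
colimits for some regular cardinal $\kappa$. For locally presentable
categories, such as $\Mod(A)$ and $\Mod(X)$, the accessible functors
include the corepresentable ones and are closed under composition and under
small limits and colimits \cite[Ch.~1--2]{AR}. Grothendieck's functorial
embedding into an injective object \cite[1.10.1]{Tohoku} is built by these
operations. So $\Mod(X)$ has an accessible functorial injective resolution
$\cJ^\bullet$, and
$E^q_{\cM,\cN}=H^q\Hom^\bullet(\cM,\cJ^\bullet(\cN\otimes_A-))$ is
accessible.

Let $F$ be any additive functor on $\Mod(A)$ that preserves products and
$\kappa$-filtered colimits. Let $(I_\alpha,\xi_\alpha)$ run over the
isomorphism classes of pairs in which $I_\alpha$ is $\kappa$-presentable
and $\xi_\alpha\in F(I_\alpha)$. Every element of every $F(I)$ is the image
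of some $\xi_\alpha$ under a map $I_\alpha\to I$. So, with
$K=\prod I_\alpha$, the element $(\xi_\alpha)\in F(K)$ defines a surjection
$\Hom_A(K,-)\to F$. Its kernel is again accessible and preserves products,
so it is a quotient of some $\Hom_A(K',-)$. Yoneda's Lemma supplies the map
$K\to K'$. By Theorem~\ref{thm:B}, this applies to $F=E^q_{\cM,\cN}$.

(2) The functor $E^0_{\cM,\cN}$ is left exact and preserves products, so it
preserves all limits. An additive functor on $\Mod(A)$ that preserves
limits has the form $\Hom_A(K,-)$ \cite[Thm.~6]{Watts}. For an $A$-algebra
$B$, adjunction now gives
\[
\Hom_{\cO_{X_B}}(\cM_B,\cN_B)=E^0_{\cM,\cN}(B)
=\Hom_{A\text{-alg}}(\Sym_AK,B).
\]
The two functors to be compared are Zariski sheaves, so they agree on all
$A$-schemes. If $\cM$ is finitely presented, then $E^0_{\cM,\cN}$ preserves
filtered colimits, because the support of $\cN$ is quasicompact and
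quasiseparated. Hence $K$ is finitely presented.
\end{proof}

\subsection{Cohomology and base change}
We first prove the module-theoretic form of Theorem~\ref{thm:A}. Products
enter only in Step~2.

\begin{prop}\label{prop:exchange}
Let $A$ be a noetherian ring, and let $(F^j)_{j\in\Z}$ be a
$\delta$-functor on $\Mod(A)$ whose terms are finite and preserve products.
Write $\phi^j(I)\colon F^j(A)\otimes_AI\to F^j(I)$ for the natural map. Let
$\fp$ be a prime ideal such that $\phi^q(\kappa(\fp))$ is surjective.
\begin{enumerate}
\item There is an $a\in A\smallsetminus\fp$ such that $\phi^q(I)$ is
bijective for every $A_a$-module $I$.
\item The map $\phi^{q-1}(\kappa(\fp))$ is surjective if and only if
$F^q(A)_\fp$ is free over $A_\fp$.
\end{enumerate}
\end{prop}
\begin{proof}
Put $Q=\coker\phi^q$. This functor is finite. It is also half-exact, as the
cokernel of a map from a right exact functor to a half-exact one. By
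\eqref{eq:flat} we have $Q(I)_\fp=Q(I_\fp)$.

\emph{Step 1: $Q(I)_\fp=0$ for all $I$.} By filtered colimits and prime
filtrations, it suffices to treat $I=A/\fq$ with $\fq$ prime. Suppose that
$\fq$ is maximal among the primes with $Q(A/\fq)_\fp\ne0$. Then
$\fq\subseteq\fp$, and $\fq\ne\fp$ because $Q(\kappa(\fp))=0$. For
$x\in\fp\smallsetminus\fq$, the sequence
\[
Q(A/\fq)_\fp\xrightarrow{\;x\;}Q(A/\fq)_\fp\to Q(A/(\fq+xA))_\fp
\]
is exact. The last term is zero, because a prime filtration of
$A/(\fq+xA)$ involves only primes strictly containing $\fq$. Nakayama's
Lemma gives $Q(A/\fq)_\fp=0$, a contradiction.

\emph{Step 2: a single $a\notin\fp$ annihilates $Q(I)$ for all $I$.}
Otherwise, for each $a\notin\fp$ choose a module $I^{(a)}$ and an element
$\xi_a\in Q(I^{(a)})$ with $a\xi_a\ne0$. Since $F^q$ preserves products,
the map $Q(\prod_aI^{(a)})\to\prod_aQ(I^{(a)})$ is surjective. A preimage
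of $(\xi_a)_a$ is annihilated by no $a\notin\fp$. This contradicts Step~1.

\emph{Step 3: proof of \textup{(1)}.} Take $a$ as in Step~2. If $I$ is an
$A_a$-module, then $a$ acts on $Q(I)$ both invertibly and as zero, so
$\phi^q(I)$ is surjective. It follows that $F^q$ preserves surjections of
$A_a$-modules. Being half-exact, it is then right exact on $\Mod(A_a)$. By
\eqref{eq:flat}, $\phi^q$ is bijective on free $A_a$-modules. A free
presentation of $I$ now shows that $\phi^q(I)$ is bijective.

\emph{Step 4: proof of \textup{(2)}.} Consider the exact sequence
\[
F^{q-1}(A_\fp)\to F^{q-1}(\kappa(\fp))\to F^q(\fp A_\fp)\to F^q(A_\fp).
\]
By \eqref{eq:flat}, the first arrow has the same image as
$\phi^{q-1}(\kappa(\fp))$. By (1), the last arrow is
$F^q(A)\otimes_A\fp A_\fp\to F^q(A)_\fp$. Therefore
\[
\coker\phi^{q-1}(\kappa(\fp))\cong
\Tor_1^{A_\fp}\bigl(F^q(A)_\fp,\kappa(\fp)\bigr).
\]
As $F^q(A)_\fp$ is finitely generated, this group vanishes exactly when
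$F^q(A)_\fp$ is free.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We first describe $b^j(T)$ on charts. For a smooth morphism
$V=\Spec A\to S$, let $F^j_V$ be the functor $E^j$ attached to the
restrictions of $\cM$ and $\cN$ to $X_V$. These functors form a
$\delta$-functor. They are finite by Lemma~\ref{lem:finite}, and they
preserve products by Theorem~\ref{thm:B}.

The sheaf $\SExt^j(f;\cM,\cN)$ is associated with the presheaf
$V\mapsto F^j_V(A)$. If $V'=\Spec A'\to V$ is smooth, then
$F^j_{V'}(A')=F^j_V(A)\otimes_AA'$ by \eqref{eq:restrict} and
\eqref{eq:flat}. So this sheaf is coherent, and its module of sections over
$V$ is $F^j_V(A)$. The same discussion applies to $f_T$. Let $\Spec B\to T$
be smooth, and suppose that its composite with $g$ lifts to $V$. By
\eqref{eq:restrict}, the map $b^j(T)$ on sections over $\Spec B$ is then
\begin{equation}\label{eq:chart}
\phi^j(B)\colon F^j_V(A)\otimes_AB\to F^j_V(B).
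\end{equation}
Indeed, both maps are the $B$-linear extension of pullback of Ext classes.

For a point $\Spec k\to S$ and a field extension $k\subseteq k'$, we have
$b^j(\Spec k')=b^j(\Spec k)\otimes_kk'$, by \eqref{eq:restrict} and
\eqref{eq:flat} over $k$. So the surjectivity of $b^j(s)$ does not depend
on the representative of $s$. Choose $V$ and a point $\fp\in V$ over $s$.
Then $b^j(s)$ is surjective if and only if $\phi^j(\kappa(\fp))$ is, and
Proposition~\ref{prop:exchange} applies.

Let $a$ be as in Proposition~\ref{prop:exchange}(1), and let $U$ be the
image of $\Spec A_a\to S$, which is open. If $g$ factors through $U$, then
$T\times_S\Spec A_a\to T$ is smooth and surjective. So $T$ is covered by
smooth charts $\Spec B$ that lift to $\Spec A_a$. On each of them
\eqref{eq:chart} is bijective for $j=q$, which proves (1).

Finally, $\SExt^q(f;\cM,\cN)$ is free at $s$ if and only if $F^q_V(A)_\fp$
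is free. So (2) is Proposition~\ref{prop:exchange}(2).
\end{proof}

\begin{rem}\label{rem:index}
Assume that $b^q(s)$ is surjective. The arXiv version of
\cite[Thm.~A(2)]{Hall} states that $b^{q+1}(s)$ is surjective if and only
if $\SExt^{q+1}(f;\cM,\cN)$ is free at $s$. The ``only if'' part follows
from Theorem~\ref{thm:A}(2) in degree $q+1$. The ``if'' part is false, so
the indices must be read as in Theorem~\ref{thm:A}. To see this, let $k$ be
a field, $A=k[t]$, $X=S=\Spec A$, $\cN=\cO_X$ and $\cM=(\cO_X/t)[1]$, and
let $s$ be the origin. Then $E^0_{\cM,\cN}=0$ and
$E^1_{\cM,\cN}(I)=\ker(t\colon I\to I)$. Thus $b^0(s)$ is surjective and
$\SExt^1(f;\cM,\cN)=0$ is free, but $b^1(s)\colon0\to k$ is not surjective.
\end{rem}

\begin{thebibliography}{HLP23}

\bibitem[AR94]{AR} J.~Ad\'amek and J.~Rosick\'y, \emph{Locally presentable
and accessible categories}, London Math. Soc. Lecture Note Ser. 189,
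Cambridge Univ. Press, 1994.

\bibitem[Aus66]{Auslander} M.~Auslander, \emph{Coherent functors}, Proc.
Conf. Categorical Algebra (La Jolla, 1965), Springer, 1966, 189--231.

\bibitem[Bro12]{Brochard} S.~Brochard, \emph{Finiteness theorems for the
Picard objects of an algebraic stack}, Adv. Math. \textbf{229} (2012),
1555--1585.

\bibitem[EGA]{EGA} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie
alg\'ebrique}, Publ. Math. IH\'ES, 1960--1967.

\bibitem[Fal03]{Faltings} G.~Faltings, \emph{Finiteness of coherent
cohomology for proper fppf stacks}, J. Algebraic Geom. \textbf{12} (2003),
357--366.

\bibitem[Gro57]{Tohoku} A.~Grothendieck, \emph{Sur quelques points
d'alg\`ebre homologique}, T\^ohoku Math. J. \textbf{9} (1957), 119--221.

\bibitem[Hal14]{Hall} J.~Hall, \emph{Cohomology and base change for
algebraic stacks}, Math. Z. \textbf{278} (2014), 401--429. Numbered
references are to arXiv:1206.4179, version dated March 8, 2013.

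\bibitem[HL26]{HallLi} J.~Hall and O.~Li, \emph{Finiteness theorems for
pseudo-coherent complexes on algebraic stacks}, arXiv:2609.24420, 2026.

\bibitem[HR17]{HR} J.~Hall and D.~Rydh, \emph{Perfect complexes on
algebraic stacks}, Compos. Math. \textbf{153} (2017), 2318--2367.

\bibitem[HLP23]{HLP} D.~Halpern-Leistner and A.~Preygel, \emph{Mapping
stacks and categorical notions of properness}, Compos. Math. \textbf{159}
(2023), 530--589.

\bibitem[Har77]{Hartshorne} R.~Hartshorne, \emph{Algebraic geometry}, Grad.
Texts in Math. 52, Springer, 1977.

\bibitem[Kra03]{Krause} H.~Krause, \emph{Coherent functors and covariantly
finite subcategories}, Algebr. Represent. Theory \textbf{6} (2003),
475--499.

\bibitem[LMB]{LMB} G.~Laumon and L.~Moret-Bailly, \emph{Champs
alg\'ebriques}, Ergeb. Math. Grenzgeb. (3) 39, Springer, 2000.

\bibitem[OB72]{OB} A.~Ogus and G.~Bergman, \emph{Nakayama's lemma for
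half-exact functors}, Proc. Amer. Math. Soc. \textbf{31} (1972), 67--74.

\bibitem[Ols05]{Olsson05} M.~Olsson, \emph{On proper coverings of Artin
stacks}, Adv. Math. \textbf{198} (2005), 93--106.

\bibitem[Ols07]{Olsson07} M.~Olsson, \emph{Sheaves on Artin stacks}, J.
Reine Angew. Math. \textbf{603} (2007), 55--112.

\bibitem[Ryd15]{Rydh} D.~Rydh, \emph{Noetherian approximation of algebraic
spaces and stacks}, J. Algebra \textbf{422} (2015), 105--147.

\bibitem[Wat60]{Watts} C.~E.~Watts, \emph{Intrinsic characterizations of
some additive functors}, Proc. Amer. Math. Soc. \textbf{11} (1960), 5--8.

\end{thebibliography}
\end{document}
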